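\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbf M}
\newcommand{\bR}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Reflection Inequality and Adaptive Confidence Bands of Asymptotically Minimal Size for Densities on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample of size $n$ is drawn from a density $f$ on a compact Riemannian manifold of dimension $d$. We assume that the needlet approximation errors of $f$ are self-similar, with constant $\eps$ and with unknown H\"older exponent and radius. We construct a confidence band for $f$ that has the prescribed coverage for every $n$, and we show that its size is asymptotically minimal among all honest bands, \emph{including the constant}, when $\eps$ tends to zero at any rate with $\log(1/\eps)=o(\log n/\log\log n)$. For fixed $\eps$ the size is minimal within a factor that is at most two and tends to one with $\eps\to0$. The optimal size is the value of an optimal recovery problem at one half of the noise level known from sup-norm estimation. It is attained by means of a reflection inequality for empirical processes. If self-similarity is required only at one level in each block $[k,\rho k]$, the price of adaptation to the exponent $t$ is of order $\eps^{-(2\rho-1)d/(2t+d)}$, with an explicit correction for rapidly decreasing $\eps$.

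\textit{MSC 2020:} 62G15, 62G07, 60E15, 42C40
\end{abstract}

\section{Introduction}

This article is about the smallest possible size of a confidence band for a probability density $f$ of unknown smoothness, given $n$ independent observations on a compact manifold $\M$ of dimension $d$. The benchmark for a $t$-H\"older density is the minimax rate
$$r_n=(\log n/n)^{t/(2t+d)}.$$
By Low \cite{Low}, no band can attain it for several $t$ at once and be honest over the full H\"older balls. Picard and Tribouley \cite{PT} and Gin\'e and Nickl \cite{GN} showed that adaptation becomes possible for \emph{self-similar} functions. For the needlet projections $A_j$, self-similarity means that
\begin{equation}\label{intro}
\eps L2^{-jt}\le\|A_jf-f\|_\infty\le L2^{-jt}\qquad(j\ge j_0)
\end{equation}
for some unknown $t$ and $L$. A band that is eventually valid for every self-similar density has to let $\eps=\eps_n$ tend to zero.

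Kerkyacharian, Nickl and Picard \cite{KNP} constructed bands under (\ref{intro}) on compact homogeneous manifolds. They split the sample, take a bound on $\|f\|_\infty$ as known, and undersmooth a Lepski-type estimator by $u_n$ levels. The size of their band is of order $2^{u_nd/2}r_n$, and their coverage theorems need $2^{u_n}\gtrsim\eps^{-1/t}$, so the loss against $r_n$ is at least of order $\eps^{-d/(2t)}$.

The later progress concerns Euclidean sample spaces. Hoffmann and Nickl \cite{HN} found the separation needed to adapt to finitely many exponents. Bull \cite{Bull} and Chernozhukov, Chetverikov and Kato \cite{CCKa} obtained size $O(r_n)$ for fixed $\eps$, and Patschkowski and Rohde \cite{PR} obtained locally adaptive bands up to logarithmic factors. Bull requires the lower bound, in wavelet form, at only one level in each block $[k,\rho k]$, and shows that $\rho$ cannot be allowed to diverge. The most precise result known to us is that of Armstrong \cite{Arm}: in the univariate white noise model, for $\rho=1$ and fixed small $\eps$, the optimal size lies between two unmatched constant multiples of $(L/\eps)^{1/(2t+1)}r_n$. That paper leaves the corresponding question for Bull's condition open, and its arguments do not cover $\eps_n\to0$. Exact constants are known for sup-norm \emph{estimation} \cite{Kor,Don,KN} and for bands under shape restrictions \cite{Dum}. We know of none for bands under self-similarity, even in dimension one.

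We make three contributions. The first is a reflection inequality. If $S$ is a centred empirical process and $u$ is any deterministic function, then $\|u-S\|_\infty$ exceeds $\|u+S\|_\infty$ only by a term of lower order. It follows that the stochastic error of the \emph{midpoint} of a fine and a coarse estimator is essentially bounded by half of their observed distance, whatever the density.

The second is a band that has the prescribed coverage for every $n$, on every compact Riemannian manifold, under the block version of (\ref{intro}). It uses no sample splitting and no upper bound on $t$, $L$ or $\|f\|_\infty$ (Theorem \ref{cov}).

The third, and the main one, is the exact asymptotic size (Theorems \ref{up} and \ref{low}). When $\eps_n\to0$ and $j_0\to\infty$, our band has half-width at most $(1+o(1))w_n$, and no honest band does better, where
$$w_n=\Lambda_n\,\omega_t(\delta_n/\Lambda_n),\qquad \delta_n=\frac12\sqrt{\frac{2dH}{2t+d}\,\frac{\log n}{n}}.$$
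Here $H$ bounds the density, $\omega_t$ is the value of a convex problem on $\bR^d$, and $\Lambda_n\sim L\eps^{-(2\rho-1)}$ if $1/\eps$ and $j_0$ grow slowly. Three features of this formula appear to be new. The noise level $\delta_n$ is \emph{half} of the one in \cite{Kor,Don,KN}. The block length enters through the exponent $2\rho-1$. And the power law in $\eps$ fails once $\log(1/\eps)$ is of larger order than $\sqrt{\log n}$; we identify $\Lambda_n$ in that range as well.

The results have limits. For fixed $\eps$ we determine the optimal size only within the factor $1+\min\{1,C\eps^{(2\rho-1)d/(2t+d)}\}$. As in \cite{Arm}, the lower bound needs $j_0$ to be large enough. Finally, $\omega_t$ is given by a variational formula and not in closed form, as is also the case for most exponents in \cite{Don}.

\section{Compact Manifolds and Needlet Kernels}

\subsection{The Laplace Operator and Smoothed Projections}

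Let $\M$ be a smooth compact connected Riemannian manifold without boundary, with distance $d_\M$, total volume $|\M|$ and nonnegative Laplace--Beltrami operator $\Delta$. Densities and $L^p$-norms refer to the Riemannian volume, and $\|\cdot\|_\Omega$ is the supremum norm over $\Omega\subseteq\M$. We write $E_\lambda$ for the span of the eigenfunctions with eigenvalue at most $\lambda$. The setting of \cite{KNP} is included. Indeed, if $G/K$ carries the metric induced by a bi-invariant metric on $G$, the quotient map is a Riemannian submersion with totally geodesic fibres, so the Casimir operator acts as $-\Delta$.

Let $\cW$ be the space of real, smooth, compactly supported functions on $[0,\infty)$. For $m\in\cW$ put $m[j]=m(4^{-j}\Delta)$. Its kernel is denoted by $m[j](y,z)$, and $\|m[j]\|=\sup_y\|m[j](y,\cdot)\|_1$ is its norm on $L^\infty$. The Euclidean counterpart of the kernel is the radial function
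$$\check m(u)=(2\pi)^{-d}\int_{\bR^d}m(|\xi|^2)e^{iu\cdot\xi}\,d\xi,$$
which we also regard as a function of $|u|$. As in \cite{KNP}, fix $a\in\cW$ with $0\le a\le1$, $a=1$ on $[0,1/2]$ and $a=0$ on $[1,\infty)$. The needlet projection at level $j$ is $A_j=a[j]$.

\subsection{Properties of the Kernels}

We rely on two known facts. First, for $m\in\cW$, $N\in\mathbb N$ and all $j\ge1$,
\begin{equation}\label{loc}
|m[j](y,z)|+2^{-j}|\nabla_y m[j](y,z)|\le \frac{C(m,N)\,2^{jd}}{(1+2^jd_\M(y,z))^N}.
\end{equation}
This is Lemma 4.1 of \cite{GM} together with the remark following it. (If $\M$ is not orientable, sum the kernel of the orientation cover over the two sheets.) Second, the heat kernel $p_s$ satisfies
\begin{equation}\label{heat}
\sup_{y,z}\left|s^{d/2}p_s(y,z)-(4\pi)^{-d/2}e^{-d_\M(y,z)^2/4s}\right|\to0\qquad(s\to0),
\end{equation}
by the Minakshisundaram--Pleijel expansion; see Chapter VI of \cite{Cha}. The next proposition collects standard consequences.

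\begin{prop}\label{ker}
a) For $m\in\cW$ and $p\in\{1,2,\infty\}$, uniformly in $y,z$ as $j\to\infty$,
$$2^{-jd}m[j](y,z)-\check m(2^jd_\M(y,z))\to0,\qquad 2^{-jd(1-1/p)}\|m[j](y,\cdot)\|_p\to\|\check m\|_p.$$
b) For each $j\ge1$ there is a set $\cZ_j\subset\M$ with $|\cZ_j|\le C(j2^j)^d$ such that
\begin{equation}\label{net}
\|u\|_\infty\le(1+1/j)\max_{z\in\cZ_j}|u(z)|\qquad\text{for all }u\in E_{4^j}.
\end{equation}
\end{prop}

\begin{proof}
a) By (\ref{heat}) the first limit holds for the functions $\lambda\mapsto e^{-k\lambda}$, $k\ge1$. Given $\eta>0$, Weierstrass' theorem in the variable $e^{-\lambda}$ yields a finite linear combination $m'$ of these with $|m-m'|(\lambda)\le\eta e^{-\lambda}$. By the Cauchy--Schwarz inequality in the eigenfunction expansion,
$$|(m-m')[j](y,z)|\le\eta\sqrt{p_{4^{-j}}(y,y)\,p_{4^{-j}}(z,z)}\le C\eta2^{jd}.$$
Also $\|\check m-\check m'\|_\infty\le C\eta$, and the first limit follows. For the second, use the first in normal coordinates on the ball of radius $R2^{-j}$ about $y$, use (\ref{loc}) outside this ball, and let $R\to\infty$.

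b) We have $u=A_{j+1}u$, so by (\ref{loc}) the Lipschitz constant of $u$ is at most $C_02^j\|u\|_\infty$. Take for $\cZ_j$ a maximal $2^{-j}/(C_0(j+1))$-separated set.
\end{proof}

\subsection{Functions with Prescribed Approximation Errors}

The $A_j$ are not orthogonal projections. On the spectral interval $(4^i,2\cdot4^i)$, however, each of them acts as $0$ or as the identity, and this will serve in place of a wavelet basis.

\begin{prop}\label{bump}
Let $U\subset\M$ be a ball and let $0\ne m_0\in\cW$ be supported in $(1,2)$. There are constants $i_*,C_*$ and points $y_i\in U$ such that the functions
$$\psi_i=m_0[i](y_i,\cdot)/\|m_0[i](y_i,\cdot)\|_\infty,\qquad i\ge i_*,$$
satisfy $\int\psi_i=0$, $\|\psi_i\|_2\le C_*2^{-id/2}$, and the following. If $c_i\to0$, then $u=\sum_ic_i\psi_i$ converges uniformly and $A_ju=0$ for $j\le i_*$. For $j\ge i_*$ and $\bar c_j=\max_{i\ge j}|c_i|$,
\begin{equation}\label{prof}
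\big|\,\|u-A_ju\|_U-\bar c_j\big|\le C_*2^{-j}\bar c_j,\qquad\|u-A_ju\|_{\M\setminus U}\le C_*2^{-j}\bar c_j.
\end{equation}
\end{prop}

\begin{proof}
The first two properties follow from $m_0(0)=0$ and Proposition \ref{ker}. Fix a small $r>0$ and a geodesic issuing from the centre of $U$, and let $y_i$ be its point at distance $r/i$. The open balls $U_i$ of radius $r/(4i^2)$ about $y_i$ are disjoint and lie in $U$. By (\ref{loc}) with $N=2$ we have $|\psi_i|\le C2^{-i}$ outside $U_i$. Hence, for $i_*$ large, $|\psi_i|$ attains its maximum $1$ in $U_i$.

The support of $m_0$ gives $A_j\psi_i=0$ for $j\le i$ and $A_j\psi_i=\psi_i$ for $j>i$. At any point, the terms of $\sum_{i\ge j}c_i\psi_i$ whose ball $U_i$ does not contain the point contribute at most $2C2^{-j}\bar c_j$, and at most one term remains. This proves uniform convergence, the identity $u-A_ju=\sum_{i\ge j}c_i\psi_i$, and (\ref{prof}).
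\end{proof}

\subsection{An Extremal Problem on $\bR^d$}

Let $\mathsf A_l$ be the Fourier multiplier $a(4^{-l}|\xi|^2)$ on $\bR^d$. For $t,\delta>0$ define
\begin{equation}\label{omega}
\omega_t(\delta)=\sup\big\{g(0):\ g\in C(\bR^d),\ \|g\|_2\le\delta,\ \|g-\mathsf A_lg\|_\infty\le2^{-lt}\ \ \forall l\in\mathbb Z\big\}.
\end{equation}
This function is positive, nondecreasing, concave and at most $1+\delta\|\check a\|_2$. It is therefore continuous, and $\omega_t(2\delta)\le2\omega_t(\delta)$. The substitution $g\mapsto2^tg(\cdot/2)$ shows that
\begin{equation}\label{scal}
\omega_t(2^{t+d/2}\delta)=2^t\omega_t(\delta).
\end{equation}
Thus, with $\gamma=d/(2t+d)$, the ratio $\omega_t(\delta)/\delta^{1-\gamma}$ is a positive continuous periodic function of $\log\delta$.

Following Donoho \cite{Don}, we obtain good kernels from the dual problem. We need a form of it that can be carried over to $\M$. A \emph{corrector} is a family $\mu=(\mu_l)_{l\in\mathbb Z}$ in $\cW$ with finitely many nonzero members. Put
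$$\kappa_\mu=a-\sum_l\mu_l\cdot\big(1-a(4^{-l}\cdot)\big)\in\cW,\qquad\beta_t(\mu)=1+\sum_l2^{-lt}\|\check\mu_l\|_1.$$
On $\M$ we then have the identity
\begin{equation}\label{ident}
f-\kappa_\mu[j]f=(f-A_jf)+\sum_l\mu_l[j](f-A_{j+l}f).
\end{equation}
Enumerate once and for all, as $\mu^1=0,\mu^2,\mu^3,\dots$, the correctors whose members have the form $p(\lambda)a(4^{-k}\lambda)$ with $p\in\mathbb Q[\lambda]$ and $k\in\mathbb N$.

\begin{prop}\label{dual}
Let $t,\delta>0$.

a) The supremum in (\ref{omega}) may be restricted to $g=\check m$ with $m\in C_c^\infty(0,\infty)$.

b) There is $\mu\in\{\mu^1,\mu^2,\dots\}$ with $\beta_t(\mu)+\delta\|\check\kappa_\mu\|_2\le\omega_t(\delta)+3$.
\end{prop}

\begin{proof}
a) A feasible $g$ is bounded and continuous. The constraints are preserved by averaging over the orthogonal group, and by convolution with a radial probability density whose Fourier transform has compact support. The first operation does not change $g(0)$, and the second changes it arbitrarily little. So we may assume that $\hat g$ is real, radial and compactly supported. Approximate $\hat g$ in $L^2$ by functions $m(|\xi|^2)$, $m\in C_c^\infty(0,\infty)$, with supports in a fixed ball. Then $\check m\to g$ in $L^2$ and uniformly, and $\|(I-\mathsf A_l)(g-\check m)\|_\infty\to0$ uniformly in $l$. The last norm vanishes for all $l$ above a fixed level. Hence $(1-\eta)\check m$ is eventually feasible, for each $\eta\in(0,1)$.

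b) On the Hilbert space of real radial functions in $L^2(\bR^d)$ consider the seminorm
$$\mathfrak p(\varphi)=\inf_\mu\Big\{\sum_l2^{-lt}\|\check\mu_l\|_1+\delta\Big\|\varphi-\sum_l(I-\mathsf A_l)\check\mu_l\Big\|_2\Big\}\le\delta\|\varphi\|_2,$$
the infimum being over all correctors. By the Hahn--Banach and Riesz theorems there is a radial $g$ with $|\langle g,\varphi\rangle|\le\mathfrak p(\varphi)$ for all $\varphi$ and $\langle g,\check a\rangle=\mathfrak p(\check a)$. Then $\|g\|_2\le\delta$, and $|\langle(I-\mathsf A_l)g,\check m\rangle|\le2^{-lt}\|\check m\|_1$ for all $m\in\cW$. The functions $\check m$ are dense in the radial part of $L^1\cap L^2$, so $\|g-\mathsf A_lg\|_\infty\le2^{-lt}$. As a uniform limit of the continuous functions $\mathsf A_lg$, the function $g$ has a continuous version, which is feasible. Therefore
$$\inf_\mu\{\beta_t(\mu)+\delta\|\check\kappa_\mu\|_2\}=1+\mathfrak p(\check a)=1+\mathsf A_0g(0)\le2+\omega_t(\delta).$$
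Finally, each $m\in\cW$ is a $C^{d+1}$-limit of functions $p\cdot a(4^{-k}\cdot)$ with $k$ fixed and $p\in\mathbb Q[\lambda]$. Their transforms converge to $\check m$ in $L^1$ and $L^2$, so the infimum over the list is the same.
\end{proof}

\section{Linear Needlet Estimators and their Uniform Fluctuations}

We use Bernstein's inequality in its martingale form \cite{Fre}. If $d_1,\dots,d_n$ are martingale differences with $d_k\le c$ whose conditional variances sum to at most a constant $V$, then
\begin{equation}\label{bern}
\Pr\Big\{\sum_kd_k>\sqrt{2Vx}+cx/3\Big\}\le e^{-x}.
\end{equation}

\subsection{A Reflection Inequality}

If $S$ is a centred Gaussian vector, then $\|u-S\|_\infty$ and $\|u+S\|_\infty$ have the same law. Both concentrate on the scale of one coordinate of $S$, so they are close to each other. The next result extends this to sums that are not symmetric. Its proof uses Lindeberg's method for a smoothed maximum, as in \cite{Chat}, and the stability of the associated weights, as in \cite{CCKb}.

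\begin{prop}\label{refl}
Let $Y_1,\dots,Y_n$ be i.i.d.\ centred vectors in $\bR^N$ with $\|Y_1\|_\infty\le b$ and $n\max_zEY_{1z}^2\le\sigma^2$, and let $S=\sum_kY_k$. Let $u\in\bR^N$, $x>0$ and $v\ge\max(x,\log 2N)$. With probability at least $1-2e^{-x}$,
$$\|u-S\|_\infty\le\|u+S\|_\infty+3(b\sigma^2v^2)^{1/3}+4\sigma\sqrt x+6bv.$$
\end{prop}

\begin{proof}
We may assume $b,\sigma>0$. Append to each vector its negative, so that the norm becomes a maximum over $2N$ coordinates. For $0<\lambda\le1/(4b)$ put $F(w)=\lambda^{-1}\log\sum_ze^{\lambda w_z}$. Then $\|w\|_\infty\le F(w)\le\|w\|_\infty+v/\lambda$.

Fix $w$, and $y$ with $\|y\|_\infty\le b$. Let $\varphi(r)=F(w+ry)$, and let $\langle\cdot\rangle_r$ be the average over $z$ with weights proportional to $e^{\lambda(w_z+ry_z)}$. For $|r|\le1$ these weights are at most $e^{2\lambda b}\le2$ times those at $r=0$. Since $\varphi'(r)=\langle y\rangle_r$ and $\varphi'''(r)=\lambda^2\langle(y-\langle y\rangle_r)^3\rangle_r$, we get $\varphi'(r)^2\le2\langle y^2\rangle_0$ and $|\varphi'''(r)|\le4b\lambda^2\langle y^2\rangle_0$. Hence
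$$(\varphi(1)-\varphi(0))^2\le2\langle y^2\rangle_0,\qquad|\varphi(1)-\varphi(-1)-2\langle y\rangle_0|\le\tfrac43b\lambda^2\langle y^2\rangle_0.$$
The weights at $r=0$ do not depend on $y$. Taking $y=\pm Y_k$ gives, for every fixed $w$,
\begin{equation}\label{swap}
E\big(F(w\pm Y_k)-F(w)\big)^2\le\frac{2\sigma^2}n,\qquad|EF(w+Y_k)-EF(w-Y_k)|\le\frac{4b\lambda^2\sigma^2}{3n}.
\end{equation}
Changing the signs of the summands one at a time, we obtain $|EF(u+S)-EF(u-S)|\le\frac43b\lambda^2\sigma^2$.

Next let $D_k=F(u+S)-F(u+S-Y_k)$, so that $|D_k|\le b$. The $k$-th increment of the Doob martingale of $F(u+S)$ equals $E[D_k|Y_1,\dots,Y_k]-E[D_k|Y_1,\dots,Y_{k-1}]$. It is bounded by $2b$, and by (\ref{swap}) its conditional variance is at most $2\sigma^2/n$. The same holds for $F(u-S)$. Apply (\ref{bern}) to the lower tail of $F(u+S)$ and the upper tail of $F(u-S)$. With probability at least $1-2e^{-x}$,
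$$\|u-S\|_\infty\le\|u+S\|_\infty+v/\lambda+\tfrac43b\lambda^2\sigma^2+4\sigma\sqrt x+\tfrac43bx.$$
The choice $\lambda=\min\{1/(4b),(v/(b\sigma^2))^{1/3}\}$ completes the proof.
\end{proof}

\subsection{Data-Driven Deviation Bounds}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$ and bounded density $f$, and let $P_n$ be the empirical measure. Fix $x>0$ and integers $1\le j_0\le J$, and put $\cJ=\{j_0,\dots,J\}$. Call $(\mu,j)$ \emph{admissible} if $\mu\in\{\mu^1,\dots,\mu^J\}$, $j\in\cJ$, and $j+l\in\cJ$ whenever $\mu_l\ne0$. For such a pair write $K_y=\kappa_\mu[j](y,\cdot)$ and define
$$f_n(\mu,j)(y)=P_nK_y,\qquad f_n(\mu,j,i)=\tfrac12\big(f_n(\mu,j)+f_n(i)\big)\quad(j_0\le i\le j).$$
Here $f_n(i)=f_n(0,i)$ is the linear needlet estimator of \cite{KNP}, with mean $A_if$.

Let $\cZ=\cZ_{j+k}$, where $k\ge0$ is the least integer such that $\kappa_\mu$ is supported in $[0,4^k]$. Set $\bar x=x+\log(4J^3)$, $v=\bar x+\log(2|\cZ|)$, and
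$$b=\frac2n\max_{z\in\cZ}\|K_z\|_\infty,\qquad\sigma=\max_{z\in\cZ}\sqrt{\frac{PK_z^2}n},\qquad\hat\sigma=\max_{z\in\cZ}\sqrt{\frac{P_nK_z^2}n}+b\sqrt v.$$
The following quantities depend only on the data:
\begin{align*}
\tau(\mu,j)&=(1+1/j)\big(\hat\sigma\sqrt{2v}+bv/3\big),\qquad\tau_j=\tau(0,j),\\
\Gamma(\mu,j)&=3(b\hat\sigma^2v^2)^{1/3}+4\hat\sigma\sqrt{\bar x}+6bv,\\
\tau(\mu,j,i)&=(1+1/j)\big(\tfrac12\|f_n(\mu,j)-f_n(i)\|_\infty+\tfrac12\Gamma(\mu,j)+\tau_i\big).
\end{align*}
The first is a threshold of empirical Bernstein type; compare \cite{MP}.

\begin{prop}\label{dev}
For every $n$ and every bounded density $f$ there is an event $G$ with $\Pr(G)\ge1-e^{-x}$ on which, for all admissible $(\mu,j)$ and all $j_0\le i\le j$, we have $\sigma\le\hat\sigma\le\sigma+2b\sqrt v$ and
$$\|f_n(\mu,j)-\kappa_\mu[j]f\|_\infty\le\tau(\mu,j),\qquad\|f_n(\mu,j,i)-\kappa_\mu[j]f\|_\infty\le\tau(\mu,j,i).$$
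\end{prop}

\begin{proof}
Fix $(\mu,j)$ and $z\in\cZ$, and write $K=K_z$. Outside an event of probability $4e^{-v}$,
$$|(P_n-P)K|\le\sigma\sqrt{2v}+bv/3,$$
$$-\|K\|_\infty\sqrt{2vPK^2/n}\le(P_n-P)K^2\le\|K\|_\infty\sqrt{2vPK^2/n}+\|K\|_\infty^2v/(3n).$$
Three of these inequalities are instances of (\ref{bern}). The lower bound in the second line is Chernoff's bound, combined with $e^{-w}\le1-w+w^2/2$ for $w\ge0$. The second line implies $|\sqrt{P_nK^2}-\sqrt{PK^2}|\le\|K\|_\infty\sqrt{2v/n}$, which gives the claim on $\hat\sigma$. The first line and (\ref{net}) then give the bound on $S=f_n(\mu,j)-\kappa_\mu[j]f$.

Now let $u=\kappa_\mu[j]f-A_if$, so that
$$u+S=f_n(\mu,j)-A_if,\qquad\kappa_\mu[j]f-f_n(\mu,j,i)=\tfrac12(u-S)+\tfrac12(A_if-f_n(i)).$$
Apply Proposition \ref{refl}, with $\bar x$ in place of $x$, to the restrictions of $u$ and $S$ to $\cZ$, and apply (\ref{net}) to $u-S$. Outside a further event of probability $2e^{-\bar x}$,
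$$\|u-S\|_\infty\le(1+1/j)\big(\|f_n(\mu,j)-f_n(i)\|_\infty+\tau_i+\Gamma(\mu,j)\big),$$
and the last claim follows. There are at most $J^2$ pairs and $J^3$ triples, so the excluded events have total probability at most $(2J^2+2J^3)e^{-\bar x}\le e^{-x}$.
\end{proof}

\section{Confidence Bands}\label{bands}

Fix a nonempty $\Omega\subseteq\M$ and write $e_j=e_j(f)=\|A_jf-f\|_\Omega$. The model is specified by $j_0$ and by numbers $\eps\in(0,1)$, $\rho\ge1$ and $t_0>0$. A \emph{block} is a set $[k,\rho k]\cap\mathbb N$ with an integer $k\ge j_0$. We put
$$\ell=\log_2(1/\eps),\qquad j_1=\lfloor\rho j_0\rfloor,\qquad q=\lceil(\ell+1)/t_0\rceil.$$

\begin{condition}\label{ss}
The density $f$ is bounded, $e_j(f)\le L2^{-jt}$ for all $j\ge j_0$, and every block contains a level $i$ with $e_i(f)\ge\eps L2^{-it}$.
\end{condition}

Let $S(t,L)$ be the set of these densities, let $S(t,L,H)$ be the subset where $\|f\|_\infty\le H$, and let $\cS=\bigcup_{t\ge t_0,\,L>0}S(t,L)$. The condition of \cite{KNP} is the case $\rho=1$, with $L=b_2$ and $\eps=b(n)/b_2$ in their notation. For $\rho>1$ we have the needlet analogue of the weaker condition of \cite{Bull}.

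\subsection{Estimate of the Bias}

We bound the bias by retaining all parameters that are compatible with the distances $\hat D_{ij}=\|f_n(i)-f_n(j)\|_\Omega$. This step follows ideas of \cite{Bull} and \cite{Arm}. Given $s\ge t_0$ and $B>0$, write $B_j=B2^{-js}$. We \emph{accept} $(s,B)$ if, for every $j\in\cJ$,
\begin{align}
\hat D_{ij}&\le B_i+B_j+\tau_i+\tau_j&&\text{for all }i\in\cJ,\label{acc1}\\
\hat D_{ij}&\ge\eps B_i-B_j-\tau_i-\tau_j&&\text{for some $i$ in each block contained in }\cJ.\label{acc2}
\end{align}
Define
$$\hat B_j=\sup\{B2^{-js}:(s,B)\text{ is accepted}\}\in[0,\infty],\qquad\sup\emptyset=0.$$
Acceptance is a closed condition on $(s,B)$ and finitely many statistics, so $\hat B_j$ is measurable. In view of (\ref{ident}) we set
$$\hat B(\mu,j)=\hat B_j+\sum_{l:\,\mu_l[j]\ne0}\|\mu_l[j]\|\,\hat B_{j+l}.$$

\subsection{Choice of Centre and Size}

Each admissible pair $(\mu,j)$ provides the candidate bands
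$$f_n(\mu,j)\pm\big(\tau(\mu,j)+\hat B(\mu,j)\big),\qquad f_n(\mu,j,i)\pm\big(\tau(\mu,j,i)+\hat B(\mu,j)\big)\quad(j_0\le i\le j).$$
If $\Omega\ne\M$ we keep only those with $\mu=0$. Our confidence band is the narrowest of these finitely many candidates, ties being broken in a fixed order. We write it as
$$C_n(y)=[\hat f_n(y)-R_n,\ \hat f_n(y)+R_n],\qquad y\in\Omega.$$

\subsection{Coverage and Optimality of $C_n$}

\subsubsection{Coverage in Finite Samples}

\begin{theo}[Coverage]\label{cov}
Let $n\in\mathbb N$, $x>0$ and $\Omega\subseteq\M$.

a) For every $f\in\cS$,
$$\Pr\{f(y)\in C_n(y)\text{ for all }y\in\Omega\}\ge1-e^{-x}.$$

b) If $\rho=1$, then for every bounded density, with probability at least $1-e^{-x}$,
$$R_n\le\min_{j_0\le i\le J-q}\big(e_i+e_{i+q}+2\tau_i+3\tau_{i+q}\big).$$
\end{theo}

Part a) has no remainder term, in contrast to Theorem 5 of \cite{KNP}. Its proof uses Condition \ref{ss} only for the levels and blocks in $\cJ$. Part b) does not assume self-similarity. For fixed $\eps,t_0,j_0,x$ and $2^{Jd}\simeq n$ it gives $R_n=O(r_n)$ over entire H\"older balls.

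\subsubsection{The Asymptotically Minimal Size}

From now on $\eps,j_0,t_0,x$ and $J$ may depend on $n$, and so may the classes $S(t,L)$ and $\cS$.

\begin{condition}\label{reg}
The numbers $t,L,H>0$, $\rho\ge1$ and $\bar\eps<1$ are fixed. Moreover $\eps\le\bar\eps$, $\limsup_nt_0<t$, $J\sim d^{-1}\log_2n$, $x\to\infty$, and
$$x+j_0+\ell/t_0+\ell\log\log n=o(\log n).$$
\end{condition}

If $t_0\to0$, a single choice of the tuning parameters meets this condition for all $t,L,H$.

The optimal size involves an effective H\"older radius $\Lambda_n$, which we now define. For $0\le\theta\le t/2$ put
$$j(\theta)=\frac{\frac12\log_2(n/\log n)-\ell-\theta j_1}{t-\theta+d/2},\qquad k(\theta)=j(\theta)-\frac\ell{t-\theta}.$$
For large $n$ the function $k(\theta)/\rho-j_1$ is increasing and of order $\log n$. So the equation
\begin{equation}\label{theta}
\theta\,\big(k(\theta)/\rho-j_1\big)=2\ell
\end{equation}
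has a unique root $\theta_n$, and $\theta_n\simeq\ell/\log n\to0$. Put $j^*=j(\theta_n)$ and $k^*=k(\theta_n)$. Both are asymptotic to $\log_2n/(2t+d)$. Recalling that $\gamma=d/(2t+d)$, we define
\begin{equation}\label{wn}
\Lambda_n=\eps L\,2^{\theta_n(j^*-j_1)},\qquad\delta_n=\sqrt{\frac{\gamma H\log n}{2n}},\qquad w_n=\Lambda_n\,\omega_t(\delta_n/\Lambda_n).
\end{equation}
By (\ref{scal}), $w_n\simeq\Lambda_n^\gamma r_n$. By (\ref{theta}),
\begin{equation}\label{expand}
\log_2\frac{\Lambda_n}L=(2\rho-1)\ell+\frac{2\rho\ell}{k^*-\rho j_1}\Big(\frac\ell{t-\theta_n}+(\rho-1)j_1\Big),
\end{equation}
where the last term is positive and $o(\ell)$.

\begin{theo}[Size of the band]\label{up}
Assume Condition \ref{reg} and let $\Omega=\M$. There is a constant $C$, depending only on $\M,a,t,L,H$, such that for every $f\in S(t,L,H)$, with probability at least $1-e^{-x}$,
$$R_n\le\Big(1+\min\big\{1,\,C\eps^{(2\rho-1)d/(2t+d)}\big\}+o(1)\Big)\,w_n.$$
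The term $o(1)$ is deterministic and does not depend on $f$. For arbitrary $\Omega$ and large $n$, the bound $R_n\le Cw_n$ holds with the same probability.
\end{theo}

In the converse, a band is any family of intervals $C'_n(y)$, $y\in\M$, computed from the sample, for which the events below are measurable. The lengths may vary with $y$, and $|C_n'|$ denotes their supremum.

\begin{theo}[Lower bound]\label{low}
Assume Condition \ref{reg}, and let $\Omega=\M$, $H>1/|\M|$ and $\alpha,\eta\in(0,1)$. There is an integer $j_\eta$, depending only on $\eta,\M,a,t,L,H,\rho,\bar\eps$, such that the following holds if $j_0\ge j_\eta$ for large $n$. Every sequence of bands with
$$\liminf_n\inf_{f\in\cS,\ \|f\|_\infty\le H}{\Pr}_f\{f(y)\in C'_n(y)\text{ for all }y\in\M\}\ge1-\alpha$$
satisfies
$$\liminf_n\sup_{f\in S(t,L,H)}{\Pr}_f\{|C'_n|\ge2(1-\eta)w_n\}\ge1-\alpha.$$
\end{theo}

Taken together, the three theorems give our main result: \emph{if $\eps\to0$ and $j_0\to\infty$, the minimal half-width over $S(t,L,H)$ of a band that is honest over $\cS$ is $(1+o(1))w_n$, and $C_n$ attains it simultaneously for all $t,L,H$.} The formula for $w_n$ involves neither the confidence level nor any feature of $\M$ other than its dimension.

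\begin{remark}[The price of adaptation]
If $\ell^2+(\rho-1)\ell j_0=o(\log n)$, in particular if $\eps$ is fixed, then (\ref{expand}) gives $\Lambda_n\sim L\eps^{-(2\rho-1)}$. Hence
$$w_n\simeq\eps^{-(2\rho-1)d/(2t+d)}\,r_n.$$
For $\rho=d=1$ this is the order found in \cite{Arm}. For $\rho=1$ and general $\eps$, (\ref{expand}) gives
$$w_n\simeq\eps^{-d/(2t+d)}\exp\Big\{\Big(\frac dt+o(1)\Big)\frac{\log^2(1/\eps)}{\log n}\Big\}\,r_n.$$
The extra factor reflects the uncertainty $\theta_n$ about the exponent $t$. Whenever $\eps\to0$, this size is of smaller order than the size $\eps^{-d/(2t)}r_n$ available from \cite{KNP}.
\end{remark}

\begin{remark}[The halved noise level]
The classical sup-norm constants \cite{Kor,Don,KN} for a ball of radius $\Lambda_n$ have the form $\Lambda_n\omega_t(2\delta_n/\Lambda_n)$. Up to a periodic factor this is $2^{2t/(2t+d)}w_n$, and it is the bound we obtain for the candidates centred at $f_n(\mu,j)$. The midpoints do better because the band must be valid for radius $\Lambda_n$ but need only be narrow for the much smaller radius $L$. Sharp constant gains from an auxiliary estimator of unknown bias have recently been obtained, by other methods, for Euclidean confidence balls in \cite{YYC}.
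\end{remark}

\subsection{Regularity of Functions on $\M$ and Condition \ref{ss}}

Let $\Omega=\M$, and let $\mathcal C^t$ be the space of continuous functions with finite norm $\|f\|_\infty+\sup_{j\ge1}2^{jt}e_j(f)$. Self-similarity is generic on the real line \cite{GN}, while in \cite{KNP} it is verified for a family of zonal functions on the sphere. Proposition \ref{bump} allows the argument of \cite{GN} to be carried out on any $\M$.

\begin{prop}\label{gen}
The functions with $\liminf_j2^{jt}e_j(f)>0$ form an open dense subset of $\mathcal C^t$. The same is true within the set of strictly positive densities in $\mathcal C^t$.
\end{prop}

If $\eps\to0$, $t_0\to0$ and $j_0\to\infty$, each such density belongs to $\cS$ for all large $n$.

\section{Proofs for Section \ref{bands}}

\subsection{Proof of Theorem \ref{cov}}

We work on the event $G$ of Proposition \ref{dev}. There the triangle inequality gives
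\begin{equation}\label{tri}
|\hat D_{ij}-e_i|\le e_j+\tau_i+\tau_j\qquad(i,j\in\cJ).
\end{equation}
If $f\in S(t,L)$ with $t\ge t_0$, then (\ref{tri}) shows that $(t,L)$ is accepted, so $e_j\le\hat B_j$ on $\cJ$. By (\ref{ident}), $\|f-\kappa_\mu[j]f\|_\Omega\le\hat B(\mu,j)$ for every pair in use. Hence all the candidate bands contain $f$, which proves a).

For any bounded density and any accepted $(s,B)$, combining (\ref{tri}) with (\ref{acc1}) and (\ref{acc2}) gives, for each $j\in\cJ$,
\begin{align}
e_i&\le B_i+B_j+e_j+2\tau_i+2\tau_j&&\text{for all }i\in\cJ,\label{U}\\
\eps B_i&\le e_i+B_j+e_j+2\tau_i+2\tau_j&&\text{for some $i$ in each block contained in }\cJ.\label{L}
\end{align}
Since $s\ge t_0$, we also have
\begin{equation}\label{absorb}
B_j\le\eps B_i/2\qquad\text{whenever }j\ge i+q.
\end{equation}
If $\rho=1$ the blocks are singletons. Then (\ref{L}) and (\ref{absorb}) with $j=i+q$ give $\hat B_j\le e_i+e_j+2\tau_i+2\tau_j$. As $R_n\le\tau_j+\hat B_j$, part b) follows. \qed

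\subsection{Proof of Theorem \ref{up}}

Throughout, $n$ is large. For real $u$ put
$$L_u=L2^{-ut},\qquad\sigma_u=\sqrt{2^{ud}\log n/n},\qquad\phi(u)=\theta_n(u-j_1)-\ell,\qquad B^*_u=2^{\phi(u)}L_u.$$
The envelope $B^*$ decays with exponent $s^*=t-\theta_n$, and $|\phi|=O(\ell)$ on $[0,J]$. The definitions of $\theta_n$, $j^*$, $k^*$ and $\Lambda_n$ say that
\begin{equation}\label{star}
\phi(j_1)=-\ell,\qquad\phi(k^*/\rho)=\ell,\qquad\eps B^*_{k^*}=B^*_{j^*}=\Lambda_n2^{-j^*t}=L\sigma_{j^*}.
\end{equation}
For an integer $j=j^*+O(1)$, (\ref{star}) and (\ref{scal}) give $B_j^*\sim\Lambda_n2^{-jt}$ and
\begin{equation}\label{resc}
w_n=\Lambda_n2^{-jt}\omega_t(\delta_{n,j}),\qquad\delta_{n,j}:=\frac{2^{j(t+d/2)}\delta_n}{\Lambda_n}=2^{(j-j^*)(t+d/2)}\,\frac{\sqrt{\gamma H/2}}L.
\end{equation}
In particular $w_n\simeq\sigma_{j^*}$.

Let $f\in S(t,L,H)$ and work on $G$. All constants and $o(1)$ terms below are deterministic, and are uniform in $f$ and in the accepted pair under consideration. By Propositions \ref{ker} and \ref{dev}, $\tau_j\le C\sigma_j$ whenever $\sigma_j\le1$. The main step is to show that near $j^*$ no accepted envelope exceeds $B^*$, even by a constant factor.

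\begin{lemma}\label{env}
For each fixed $K$, we have $\hat B_j\le(1+o(1))\Lambda_n2^{-jt}$ whenever $|j-j^*|\le K$.
\end{lemma}

\begin{proof}
Let $(s,B)$ be accepted, and consider the affine function $D(u)=\log_2(B_u/B_u^*)$.

\emph{Step 1: a crude bound.} Apply (\ref{L}) to the block starting at $\lfloor j^*/\rho\rfloor$, with $j=\lfloor j^*\rfloor+q$. It yields a level $i'\le j^*$. We have $\sigma_j\le2^{qd/2}\sigma_{j^*}\le n^{o(1)}L_{i'}$, because $q$ and $\ell$ are $o(\log n)$. By (\ref{absorb}),
$$\eps B_{i'}/2\le2L_{i'}+C\sigma_j\le n^{o(1)}L_{i'}.$$
Thus $D(i')\le o(\log n)$, and $B_{i'}\le n^{-c}$ for some $c>0$.

\emph{Step 2: the first block.} There is $i_0\in[j_0,j_1]$ with $e_{i_0}\ge\eps L_{i_0}\ge B^*_{i_0}=n^{o(1)}$. By (\ref{U}) for the pair $(i_0,i')$ we have $e_{i_0}\le B_{i_0}+n^{-c'}$ with $c'>0$. Hence $D(i_0)\ge-o(1)$. Since
$$D(u)=D(i)+\frac{u-i}{i-i_0}\big(D(i)-D(i_0)\big),$$
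it follows that
\begin{equation}\label{extra}
D(u)\le C\max\{D(i),0\}+o(1)\qquad\text{whenever }j^*/(2\rho)\le i\le u\le J.
\end{equation}
Taking $i=i'$ shows that $h:=\max\{D(j^*),0\}=o(\log n)$.

\emph{Step 3: the last informative block.} Let $p=(h+\theta_n^{-1/2})/s^*$. This is $o(\log n)$, since $\theta_n\ge c/\log n$. Apply (\ref{L}) to the block starting at $\lfloor(k^*-p)/\rho\rfloor$, with $j=\lceil j^*\rceil$. We have $B_j\le2^hB^*_{j^*}$, while $e_j$ and the thresholds are $O(B^*_{j^*})$. So there is a level $i$ with
$$k^*/\rho-p-1\le i\le k^*-p,\qquad\eps B_i\le L_i+C2^hB^*_{j^*}.$$
By (\ref{star}),
$$\frac{L_i}{\eps B^*_i}=2^{\theta_n(k^*/\rho-i)}\le2^{\theta_n(p+1)},\qquad\frac{B^*_{j^*}}{\eps B^*_i}=\frac{B^*_{k^*}}{B^*_i}\le2^{-ps^*}.$$
Therefore $2^{D(i)}\le2^{\theta_n(p+1)}+C2^{-\theta_n^{-1/2}}$, which gives $D(i)\le o(1)(1+h)$. By (\ref{extra}) a bound of the same form holds on $[i,J]$. At $u=j^*$ it forces $h=o(1)$, so $D\le o(1)$ on $[i,J]$. As $j^*-i\ge\theta_n^{-1/2}/t\to\infty$, the lemma follows.
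\end{proof}

For arbitrary $\Omega$, the candidate with $\mu=0$ and $j=\lceil j^*\rceil$ now gives $R_n\le\tau_j+\hat B_j\le Cw_n$.

Let $\Omega=\M$ and $\eta\in(0,1)$. By (\ref{resc}) we can fix an integer $K\ge0$ such that $j=\lceil j^*\rceil+K$ satisfies $\omega_t(\delta_{n,j})\ge3/\eta$. The numbers $\delta_{n,j}$ stay in a compact subset of $(0,\infty)$, so it suffices to argue along subsequences on which $\delta_{n,j}\to\delta$. Choose $\mu$ for this $\delta$ as in Proposition \ref{dual}b). The pair $(\mu,j)$ is admissible for large $n$. Put
$$T_1=\Lambda_n2^{-jt}\beta_t(\mu),\qquad T_2=2^{jd/2}\delta_n\|\check\kappa_\mu\|_2.$$
By (\ref{resc}), $T_1+T_2\le(1+\eta+o(1))w_n$. Lemma \ref{env} and Proposition \ref{ker} give $\hat B(\mu,j)\le(1+o(1))T_1$.

For this pair, Propositions \ref{ker} and \ref{dev} give $v\le(\gamma+o(1))\log n$, $\bar x=o(\log n)$, $b=O(2^{jd}/n)$ and $\hat\sigma\le(1+o(1))\sqrt{H2^{jd}/n}\,\|\check\kappa_\mu\|_2$. Hence
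$$\tau(\mu,j)\le(2+o(1))T_2,\qquad\Gamma(\mu,j)=o(\sigma_j)=o(w_n).$$
The candidate centred at $f_n(\mu,j)$ therefore shows that
\begin{equation}\label{two}
R_n\le(2+2\eta+o(1))w_n.
\end{equation}

For the midpoint take $i=\lfloor\log_2(n/\log n)/(2t+d)\rfloor$. Then $j_0\le i\le j^*$ by (\ref{star}), because $\Lambda_n\ge L$, and $e_i+\tau_i\le Cr_n$. By (\ref{ident}),
$$\|\kappa_\mu[j]f-f\|_\infty\le(1+o(1))(L/\Lambda_n)T_1\le3(L/\Lambda_n)w_n\le Cr_n.$$
Here $C$ depends only on $\M,a,t,L,H$, and not on $\eta$ or $\mu$. It follows that $\|f_n(\mu,j)-f_n(i)\|_\infty\le\tau(\mu,j)+Cr_n$, so that $\tau(\mu,j,i)\le T_2+Cr_n+o(w_n)$. Thus
\begin{equation}\label{one}
R_n\le(1+\eta+o(1))w_n+Cr_n.
\end{equation}
By (\ref{expand}), $r_n\le C\eps^{(2\rho-1)\gamma}w_n$. Since $\eta$ is arbitrary, (\ref{two}) and (\ref{one}) prove the theorem. \qed

\subsection{Proof of Theorem \ref{low}}

We construct $f\in S(t,L,H)$ and a prior on $\cS$ that cannot be distinguished from it. As in \cite{Arm}, self-similarity is enforced in one part of the sample space and the perturbations are placed in another. Out of $N$ sites, about $N^{1/4}$ carry a perturbation with a random sign. This sparsity corresponds to the point where the two branches of the detection boundary of \cite{Ing,DJ} meet. It is chosen because there the amplitude needed to detect the perturbations equals the amplitude needed to recover all their signs.

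We keep the notation of (\ref{star}) and (\ref{resc}). Fix $\zeta>0$ with $4\zeta\le\log_2(1/\bar\eps)$ and $2^{-6\rho\zeta}\ge1-\eta$, and put $\nu=2^{-\zeta/2}$.

\medskip\noindent\emph{Step 1: a base density.} Since $H>1/|\M|$, there is a smooth positive density whose maximum lies in $(2^{-\zeta}H,H)$. Applying $A_k$ with $k$ large, we obtain a density $f_0\in E_{4^k}$ with the same properties. Choose disjoint closed balls $U,W$ and $c_0>0$ such that every $F$ with $\|F-f_0\|_\infty\le c_0$ satisfies
\begin{equation}\label{base}
c_0\le F\le H\ \text{ on }\M,\qquad F\ge2^{-\zeta}H\ \text{ on }W.
\end{equation}
Take the functions $\psi_i$ of Proposition \ref{bump} for the ball $U$. Choose $j_\eta\ge\max(i_*,k+1)$ so large that $C_*2^{-j_\eta}\le1-\nu$ and $2L_{j_\eta}\le c_0/2$. Then $A_if_0=f_0$ for $i\ge j_0$, and the factors $1\pm C_*2^{-i}$ arising from (\ref{prof}) lie in $[\nu,1/\nu]$.

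\medskip\noindent\emph{Step 2: two close densities.} Define an envelope slightly flatter than $B^*$ relative to $L_u$,
$$B_u=2^{(1-3\zeta/\ell)\phi(u)}L_u=B2^{-us},\qquad s=s^*+3\zeta\theta_n/\ell.$$
Then $s\to t$, so $s\ge t_0$ for large $n$. Let $j_2=\lceil j^*+d^{-1}\log_2\log n\rceil$. Set $c_i=c'_i=0$ for $i<j_1$, and for $i\ge j_1$ set
$$c_i=\min\{\sqrt{\eps L_iB_i},\ 2^{-\zeta}L_i\},\qquad c'_i=\begin{cases}c_i,&i<j_2,\\2^{-\zeta}B_i,&i\ge j_2.\end{cases}$$
Let $f=f_0+\sum c_i\psi_i$ and $g=f_0+\sum c'_i\psi_i$. For large $n$ both are densities within $c_0/2$ of $f_0$. For $i\ge j_1$ we have $B_i\ge2^{3\zeta}\eps L_i$, and hence
\begin{equation}\label{coef}
2^\zeta\eps L_i\le c_i\le2^{-\zeta}L_i,\qquad c_i\le c'_i\le2^{-\zeta}B_i.
\end{equation}
By (\ref{prof}), $e_i(f)\le L_i$ for $i\ge j_0$ and $e_i(f)\ge\eps L_i$ for $i\ge j_1$. The block starting at $k$ contains $\max(k,j_1)$, so $f\in S(t,L,H)$. Furthermore, since $B_{j^*}\le B^*_{j^*}=L\sigma_{j^*}$,
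$$n\|g-f\|_2^2\le CnB_{j_2}^22^{-j_2d}\le C(\log n)\,2^{-(j_2-j^*)(2s+d)}\to0.$$
So the $\chi^2$-divergence between the laws of the sample under $g$ and under $f$ tends to zero, and with it the total variation distance.

Write $\bar c'_i=\max_{l\ge i}c'_l$. We claim that
\begin{equation}\label{good}
\text{every block contains a level $i$ with }\bar c'_i\ge2^\zeta\eps B_i.
\end{equation}
Put $k_1=k^*/\rho+\zeta/\theta_n$ and $k_2=j_2-(\ell-2\zeta)/s$. If $j_1\le i\le k_1$, then (\ref{star}) gives $\eps B_i\le2^{-2\zeta}L_i$, and so $c_i\ge2^\zeta\eps B_i$. If $i\ge k_2$, then $\bar c'_i\ge2^{-\zeta}B_{\max(i,j_2)}\ge2^\zeta\eps B_i$. Now
$$k_2-k^*=j_2-j^*+\frac{3\zeta\theta_n}{ss^*}+\frac{2\zeta}s=O(\log\log n),\qquad\rho k_1-k^*=\frac{\rho\zeta}{\theta_n}\simeq\frac{\log n}\ell.$$
By Condition \ref{reg}, $\rho k_1\ge k_2+1$ for large $n$. A block starting at $k\le k_1$ contains the level $\max(k,j_1)\in[j_1,k_1]$. A block starting at $k>k_1$ contains $\lfloor\rho k\rfloor\ge k_2$. This proves (\ref{good}).

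\medskip\noindent\emph{Step 3: the alternatives.} Let $j=\lceil j^*\rceil$. As before we may assume that $\delta_{n,j}\to\delta$. By Proposition \ref{dual}a) there is $m\in C_c^\infty(0,\infty)$ such that $\check m$ is feasible in (\ref{omega}) and $\check m(0)\ge2^{-\zeta}\omega_t(\delta)$. Choose disjoint balls $V_z\subset W$ of radius $2^{-\nu j}$, whose centres $z$ form a set $Z$ of cardinality $N\simeq2^{\nu jd}=n^{\nu\gamma+o(1)}$. Define
$$h_z=2^{-\zeta}B_j2^{-jd}\,m[j](z,\cdot),\qquad F_\xi=g+\sum_{z\in Z}\xi_zh_z,\qquad\xi\in\{-1,0,1\}^Z.$$
Note that $\int h_z=0$. The function $h_z-A_{j+l}h_z$ has the same form as $h_z$, with $m$ replaced by $m_l=m\cdot(1-a(4^{-l}\cdot))$, and $\|\check m_l\|_\infty\le2^{-lt}$. There is a fixed $l_0$ such that $m_l=m$ for $l\le-l_0$ and $m_l=0$ for $l\ge l_0$. Apply Proposition \ref{ker} to these finitely many functions, and use that $s\to t$ and that $B_i$ decreases in $i$. This gives, uniformly in $i$ and $z$,
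$$\|h_z-A_ih_z\|_\infty\le(2^{-\zeta}+o(1))B_i.$$
By (\ref{loc}), $h_z$ and $h_z-A_ih_z$ are $O(n^{-10})$ outside $V_z$. The latter function vanishes for $i\ge j+l_0$, while $\eps B_i\ge1/n$ for $i<j+l_0$. Consequently $|\sum_z\xi_z(h_z-A_ih_z)|$ is at most $(2^{-\zeta}+o(1))B_i$ on $\M$ and is $o(\eps B_i)$ on $U$, uniformly in $i$ and $\xi$.

By (\ref{prof}) and (\ref{coef}), for $i\ge j_0$ the function $|g-A_ig|$ is at most $\nu B_i$ on $U$ and at most $(\nu-2^{-\zeta})B_i$ outside $U$. Hence $e_i(F_\xi)\le(\nu+o(1))B_i\le B_i$. At the levels provided by (\ref{good}),
$$e_i(F_\xi)\ge\nu\bar c'_i-o(\eps B_i)\ge\eps B_i.$$
Finally $\|F_\xi-g\|_\infty\to0$, so (\ref{base}) applies to $F_\xi$. For large $n$, therefore, every $F_\xi$ belongs to $S(s,B,H)\subset\cS$.

By (\ref{expand}), $\phi(j)/\ell\to2\rho-1$, so $B_j\sim2^{-3\zeta(2\rho-1)}\Lambda_n2^{-jt}$. Proposition \ref{ker} and (\ref{resc}) then give $h_z(z)\ge(1-o(1))2^{-(6\rho-1)\zeta}w_n$. Thus, for large $n$,
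\begin{equation}\label{sep}
|F_\xi(z)-F_{\xi'}(z)|\ge2(1-\eta)w_n\qquad\text{whenever }\xi_z\xi'_z=-1.
\end{equation}

\medskip\noindent\emph{Step 4: the perturbations cannot be detected.} Let the $\xi_z$ be independent with $\Pr(\xi_z=1)=\Pr(\xi_z=-1)=N^{-3/4}/2$. Let $Q$ be the joint law of $\xi$ and a sample of size $n$ from $F_\xi$. Let $\tilde h_z$ vanish outside $V_z$ and equal, on $V_z$, the function $h_z$ minus its average over $V_z$. Then $\int\tilde h_z=0$ and $\|h_z-\tilde h_z\|_\infty=O(n^{-9})$. Define $\tilde F_\xi$ and $\tilde Q$ with $\tilde h_z$ in place of $h_z$. The total variation distance between $Q$ and $\tilde Q$ is $O(nN\cdot n^{-9})=o(1)$.

Put $I_z=n\int\tilde h_z^2/g$. By (\ref{base}), Proposition \ref{ker}, the inequality $B_j\le B_j^*$ and (\ref{resc}),
\begin{equation}\label{info}
I_z\le(1+o(1))\frac{2^{-\zeta}n}HB_j^22^{-jd}\delta^2\le(1+o(1))\frac{2^{-\zeta}n\delta_n^2}H=\Big(\frac\nu2+o(1)\Big)\log N,
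\end{equation}
uniformly in $z$. Let $\xi'$ be an independent copy of $\xi$. The $\chi^2$-divergence of the law of the sample under $\tilde Q$ from its law under $g$ satisfies
$$1+\chi^2=E\Big(1+\frac1n\sum_z\xi_z\xi'_zI_z\Big)^n\le\prod_z\big(1+N^{-3/2}(\cosh I_z-1)\big)\le\exp\big(N^{(\nu-1)/2+o(1)}\big)\to1.$$
In view of Step 2, the laws of the sample under $Q$ and under $f$ are at total variation distance $o(1)$.

\medskip\noindent\emph{Step 5: the signs cannot be recovered.} Let $T=\{z:\xi_z\ne0\}$. We show that
\begin{equation}\label{dec}
\sup_{\hat\xi}\tilde Q(\hat\xi=\xi)\to0,
\end{equation}
where $\hat\xi$ may depend on the sample and on $T$.

The mass $\pi_z=\int_{V_z}\tilde F_\xi=\int_{V_z}g$ does not depend on $\xi$, and $n\pi_z\ge n^c$ for some $c>0$. Let $n_z$ be the number of observations in $V_z$. By (\ref{bern}), with probability tending to one, $|T|\ge N^{1/4}/2$ and $n_z\le(1+1/\log n)n\pi_z$ for all $z$. Condition on $T$ and on the allocation of the observations to the balls, and suppose these inequalities hold. The pairs consisting of $\xi_z$ and the observations in $V_z$, $z\in T$, are then independent, each sign is uniform, and the other observations are independent of them. So the conditional probability of $\hat\xi=\xi$ is at most $\prod_{z\in T}(1-p_z)$, where $p_z$ is the Bayes error for the sign at $z$. We have
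$$p_z=\tfrac12E\min(\mathcal L_+,\mathcal L_-),\qquad\mathcal L_\pm=\prod_{k\le n_z}\big(1\pm(\tilde h_z/g)(X'_k)\big),$$
with $X'_k$ i.i.d.\ of density $g/\pi_z$ on $V_z$.

Since $\int\tilde h_z=0$ and $\|\tilde h_z/g\|_\infty\to0$, a Taylor expansion gives $E\log\mathcal L_\pm\ge-(1/2+o(1))I_z$ and $\operatorname{Var}(\log\mathcal L_\pm)\le(1+o(1))I_z$. By (\ref{info}) and Chebyshev's inequality, both $\mathcal L_+$ and $\mathcal L_-$ exceed $N^{-\nu/4-o(1)}$ with probability at least $1/2$. Hence $p_z\ge N^{-\nu/4-o(1)}$, and
$$\prod_{z\in T}(1-p_z)\le\exp\big(-N^{(1-\nu)/4-o(1)}\big)\to0.$$
This proves (\ref{dec}), and the same statement follows for $Q$.

\medskip\noindent\emph{Step 6: conclusion.} If $|C'_n|<2(1-\eta)w_n$, then by (\ref{sep}) there is at most one $\xi'$ with support $T$ for which $C_n'$ contains $F_{\xi'}$. Let $\hat\xi$ be this vector when there is exactly one, and $0$ otherwise. By Step 3 the coverage assumption applies to every $F_\xi$, so
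$$1-\alpha-o(1)\le Q\{C'_n\text{ contains }F_\xi\}\le Q\{|C'_n|\ge2(1-\eta)w_n\}+Q(\hat\xi=\xi).$$
By Steps 4 and 5 the right-hand side equals $\Pr_f\{|C'_n|\ge2(1-\eta)w_n\}+o(1)$. Since $f\in S(t,L,H)$, the theorem is proved. \qed

\section{Generic Validity of Condition \ref{ss}}

It remains to prove Proposition \ref{gen}. The map $f\mapsto\liminf_j2^{jt}e_j(f)$ is $1$-Lipschitz on $\mathcal C^t$, so the set in question is open.

For density, take $m_0$, $y_i$ and $\psi_i$ from Proposition \ref{bump} and consider the functionals $\Phi_i(f)=(m_0[i]f)(y_i)$. Since $m_0a=0$, we have $\Phi_i(f)=\Phi_i(f-A_if)$, so $|\Phi_i(f)|\le Ce_i(f)$ by (\ref{loc}). The spectral supports give $\Phi_i(\psi_k)=0$ for $k\ne i$. By Proposition \ref{ker},
$$\Phi_i(\psi_i)\to\|\check m_0\|_2^2/\|\check m_0\|_\infty>0.$$
Given $f\in\mathcal C^t$ and $\eta>0$, choose signs $\xi_i=\pm1$ with $\xi_i\Phi_i(f)\ge0$, and put
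$$f_\eta=f+\eta\sum_{i\ge i_*}\xi_i2^{-it}\psi_i.$$
By Proposition \ref{bump}, $f_\eta-f$ has integral zero and norm $O(\eta)$ in $\mathcal C^t$. Moreover
$$Ce_i(f_\eta)\ge|\Phi_i(f_\eta)|\ge\eta2^{-it}\Phi_i(\psi_i),$$
so $\liminf_i2^{it}e_i(f_\eta)>0$. If $f$ is a strictly positive density, then so is $f_\eta$ for small $\eta$. \qed

\end{document}
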